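\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\TVn}{\mathrm{TV}_{\mathrm{norm}}}
\newcommand{\TVr}{\mathrm{TV}^0_{\mathrm{row}}}
\newcommand{\TVc}{\mathrm{TV}^0_{\mathrm{col}}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\bV}{\mathbf V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of the Adaptive Risk Bound\\ for 2D Total Variation Denoising}
\author{Claude}
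\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Goswami proved that ideally tuned 2D Total Variation Denoising (TVD) estimates an $N$-pixel image made of $k$ constant rectangles of bounded aspect ratio at the rate $k^{5/4}N^{-3/4}(\log N)^9$. We give a short, elementary and self-contained proof of their theorem, with the better rate $(k/N)^{3/4}(\log N)^4$. We cut each rectangle along its two diagonals. This splits the estimation error into a part with small vertical variation and a part with small horizontal variation, and each part has a small $\ell_1$ norm in the tensor Haar basis. The only probabilistic step is a bound on the maximum of finitely many Gaussian variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

Total variation denoising (TVD), which goes back to \citet{ROF}, recovers an image by least squares while restricting the differences between neighbouring pixels. We study it in the model $y=\theta^*+\sigma Z$. Here $\theta^*\in\R^{n\times n}$ is unknown, $Z$ has independent standard Gaussian entries, $n\ge2$, and the sample size is $N=n^2$.

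Regard a matrix as a function on the grid $L_n=[n]\times[n]$, and let $E_n$ be the set of pairs of horizontally or vertically adjacent points. Put
\[
\TV(\theta)\coloneqq\sum_{\{u,v\}\in E_n}|\theta_u-\theta_v|,
\qquad \TVn(\theta)\coloneqq\frac1n\TV(\theta).
\]
With $\|\cdot\|$ the Euclidean (Frobenius) norm, the constrained TVD estimator with tuning parameter $\bV\ge0$ and its risk are
\[
\hat\theta_{\bV}\coloneqq\argmin_{\theta:\ \TVn(\theta)\le\bV}\|y-\theta\|^2,
\qquad
\MSE(\hat\theta_{\bV},\theta^*)\coloneqq\frac1N\,\E\|\hat\theta_{\bV}-\theta^*\|^2 .
\]
The ideal value of the tuning parameter is $\bV^*\coloneqq\TVn(\theta^*)$.

\subsection{Background and Motivation}

In one dimension, ideally tuned TVD estimates a signal with a few long constant pieces at nearly the parametric rate \citep{GLCS}. In two dimensions, the bounds of \citet{HR} for penalized TVD give the rate $N^{-1/2}$, up to logarithms, for images with $\bV^*=O(1)$. They give no more than this even for an image with two constant halves. The main theorem of \citet[Theorem~2.2]{CG} shows that such images are in fact easier. A \emph{rectangle} is a product of two integer intervals, and its \emph{aspect ratio} is its longer side divided by its shorter side.

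\begin{theorem}[Chatterjee and Goswami]\label{thm:CG}
Suppose that $\bV^*>0$, and that a smallest partition of $L_n$ into rectangles on which $\theta^*$ is constant has $k$ members, all of aspect ratio at most $c$. Then, for a constant $C_c$ depending only on $c$,
\[
\MSE(\hat\theta_{\bV},\theta^*)\le C_c\Big[(\bV-\bV^*)^2+\sigma^2(\log en)^9\,\frac{k^{5/4}}{N^{3/4}}\Big].
\]
\end{theorem}

Their Theorem~2.3 shows that the exponent of $N$ is the right one. The proof of Theorem~\ref{thm:CG} is long, and combines chaining with several nested partitioning schemes. Recently \citet{Zhang} obtained the rate $(k/N)^{3/4}$, up to logarithms, for the penalized estimator. His proof goes through pointwise error bounds and a deep estimate on greedy lattice animals. This leads to the question addressed here.

\medskip
\noindent\textit{Q: Is there a direct and elementary argument that yields the $N^{-3/4}$ rate?}
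\medskip

We give such an argument. Section~\ref{sec:results} states the results and Section~\ref{sec:compare} relates them to earlier work. The complete proof occupies Sections~\ref{sec:haar}--\ref{sec:appendix} and uses no result from the papers cited.

\medskip
\noindent\textbf{Instructions for the reader}
\smallskip

The letter $C$ stands for a universal constant that may change between occurrences, and $\ell\coloneqq\log(en)$. The proofs use the unnormalized quantities $V=n\bV$ and $V^*=n\bV^*$. For a vector $g\in\R^m$ we write
\[
\TV(g)\coloneqq\sum_{i=1}^{m-1}|g_{i+1}-g_i|,\qquad \TV^0(g)\coloneqq|g_1|+\TV(g)+|g_m| .
\]
Thus $\TV^0(g)$ is the variation of $g$ extended by zero. It is a norm, and appending zeros to either end of $g$ does not change it. For a matrix $f$, we let $\TVr(f)$ be the sum of $\TV^0$ over its rows and $\TVc(f)$ the sum over its columns. The indicator of a set $J$ is $\I_J$.

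\section{Main Results}\label{sec:results}

\subsection{Adaptive risk bound}

Let $\cR$ be a partition of $L_n$ into rectangles, where $R\in\cR$ has $a_R$ rows and $b_R$ columns. Our bound depends on $\cR$ through two numbers:
\[
A\coloneqq\sum_{R\in\cR}\Big(\frac{a_R}{b_R}+\frac{b_R}{a_R}\Big),
\qquad
S\coloneqq\sum_{R\in\cR}(a_R+b_R).
\]
Note that $A\le S$.

\begin{theorem}\label{thm:main}
Let $\theta^*$ be constant on each rectangle of $\cR$, with $\bV^*>0$. For every $\bV\ge0$,
\begin{equation}\label{eq:general}
\MSE(\hat\theta_{\bV},\theta^*)\le(\bV-\bV^*)^2+C\sigma^2(\log en)^4\,\frac{\sqrt{AS}}{N}.
\end{equation}
In particular, if $\cR$ consists of $k$ rectangles of aspect ratio at most $c$, then
\begin{equation}\label{eq:aspect}
\MSE(\hat\theta_{\bV},\theta^*)\le(\bV-\bV^*)^2+C\sigma^2(\log en)^4\Big(\frac{ck}{N}\Big)^{3/4}.
\end{equation}
\end{theorem}

\begin{remark}
Since $k\ge1$ and $\log en\ge1$, the bound \eqref{eq:aspect} contains Theorem~\ref{thm:CG}. It lowers the exponent of $k$ from $5/4$ to $3/4$ and that of the logarithm from $9$ to $4$. We have not tried to optimize the latter.
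\end{remark}

\begin{remark}
The bound \eqref{eq:general} places no condition on the shapes of the rectangles. For instance, if $\theta^*$ is the indicator of the last column, then $A$ and $S$ are of order $n$, and the rate is $N^{-1/2}$ up to logarithms. This agrees with the discussion of that example in \citet[Section~3.4]{CG}.
\end{remark}

\subsection{Gaussian width bound}

Call $f\in\R^{n\times n}$ a \emph{descent direction} at $\theta$ if $\TV(\theta+f)\le\TV(\theta)$, and define
\[
W(\theta)\coloneqq\sup\Big\{\frac{|\langle Z,f\rangle|}{\|f\|}:\ f\ne0\text{ is a descent direction at }\theta\Big\}.
\]
Theorem~\ref{thm:main} follows quickly from the next result.

\begin{proposition}\label{prop:width}
If $\theta$ is constant on each rectangle of $\cR$, then $\E\,W(\theta)^2\le C(\log en)^4\sqrt{AS}$.
\end{proposition}

The descent directions generate the tangent cone of the total variation ball at $\theta$. So $\E W(\theta)$ bounds the Gaussian width of the intersection of this cone with the unit ball. For $k$ rectangles of bounded aspect ratio we get a width of $O\big((\log en)^2k^{3/8}n^{1/4}\big)$, in place of the bound $O\big((\log n)^{4.5}k^{5/8}n^{1/4}\big)$ of \citet{CG}.

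\section{Comparison with existing results}\label{sec:compare}

\subsection{Comparison with \citet{CG}}

Several ideas in our proof come from that paper. These are the reduction to descent directions at a rescaled copy of $\theta^*$, the comparison of the variation inside the rectangles with the values on their boundaries, and the use of places where the descent direction is small. The observation that the two directional variations have different sizes near a side of a rectangle is also theirs (see their Sections~8.2 and~8.6).

To exploit these ideas, they discretize the way the variation and the norm are shared among the rectangles. They then subdivide each rectangle recursively until at most one side matters, subdivide again by distance to that side, build optimized subspace covers, and apply chaining. In our proof a single cut along the diagonals, fixed in advance, replaces all the subdivisions. To our knowledge this step is new. One application of the Cauchy--Schwarz inequality handles all the rectangles together, and Lemma~\ref{lem:haar} replaces the covers and the chaining.

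\subsection{Comparison with \citet{Zhang}}

The rate $(k/N)^{3/4}$ is due to \citet[Corollary~4.6]{Zhang} in the penalized setting, where he also proves that it is sharp up to logarithms. His bound is uniform in the values of the signal, so it can be transferred to tangent cones by the small noise results of \citet{OH}. It therefore offers a second route to Theorem~\ref{thm:CG}. That route localizes the estimator to squares, bounds the error at each pixel by propagating optimality conditions through nested rectangles, and sums over a covering by squares. It yields pointwise and geometric information that ours does not.

Zhang's Theorem~2.2 controls the sum of the noise over a set by the geometric mean of the set's horizontal and vertical perimeters. It is deduced from the lattice animal estimate of \citet{DW}. Our Lemma~\ref{lem:haar} plays the same role. It loses a power of the logarithm, but it is deterministic and takes a few lines to prove.

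Zhang also reports that the written version of S.~van de Geer's 2019 Oberwolfach Lecture announces the exponent $3/4$ for penalized TVD in an example with two rectangles, with a sketch of an argument based on paths. We know of this only through his account.

\subsection{Other sources}

Bounds on isotropic Haar coefficients in terms of total variation are classical \citep{CDPX}. They were applied to image recovery by \citet{NW} and to denoising by \citet[Appendix~C]{HR}. Tensor product wavelets are a standard tool for anisotropic smoothness; see \citet{NvS}. The projection argument in Section~\ref{sec:thm} is that of \citet{Bellec}. Lemma~\ref{lem:sobolev} is a discrete form of the inequality of \citet{Gagliardo}, and a version with a larger constant appears in \citet{CG}.

\section{A generic bound on Haar coefficients}\label{sec:haar}

Let $M$ be the power of $2$ with $n\le M<2n$. We pad $n\times n$ matrices with zeros to size $M\times M$, which changes neither $\TVr$ nor $\TVc$.

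For $q\in\{2,4,\dots,M\}$, split $[M]$ into consecutive blocks of length $q$. For each block, take the vector equal to $q^{-1/2}$ on its first half, to $-q^{-1/2}$ on its second half, and to $0$ elsewhere. Let $H_q$ be the set of these vectors, and add the constant vector with entries $M^{-1/2}$ to $H_M$. The union $H$ of the sets $H_q$ is the orthonormal Haar basis of $\R^M$. The tensor Haar transform
\[
\cH f\coloneqq\big(h^{\top}fh'\big)_{h,h'\in H}
\]
therefore preserves inner products. We write $\|\cH f\|_1$ for the sum of the absolute values of its entries.

\begin{lemma}\label{lem:haar}
Every $f\in\R^{n\times n}$ satisfies $\|\cH f\|_1\le C\ell\,\sqrt{\TVr(f)\,\TVc(f)}$.
\end{lemma}

\begin{proof}
For every $i\in[M]$ and $g\in\R^M$,
\begin{equation}\label{eq:haar1d}
\sum_{h\in H_q}|h_i|\le\frac2{\sqrt q},
\qquad
\sum_{h\in H_q}|\langle g,h\rangle|\le\sqrt q\;\TV^0(g).
\end{equation}
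The first bound holds because at most two members of $H_q$ are nonzero at $i$. For the second, pair the entries in the two halves of a block $B$. This shows that the vector attached to $B$ contributes at most $\frac12\sqrt q\,\TV(g_{|B})$, and the blocks are disjoint. When $q=M$, the constant vector contributes at most $\sqrt M\max_i|g_i|\le\frac12\sqrt M\,\TV^0(g)$.

Assume $f\neq0$, so that $X\coloneqq\TVr(f)$ and $Y\coloneqq\TVc(f)$ are positive. Apply \eqref{eq:haar1d} to the expansion $h^\top fh'=\sum_ih_i\langle f[i,\cdot],h'\rangle$ over rows, and then to the analogous expansion over columns. We get
\[
\sum_{h\in H_p,\,h'\in H_q}|h^\top fh'|
\le2\min\Big\{\sqrt{\tfrac qp}\,X,\ \sqrt{\tfrac pq}\,Y\Big\}
=2\sqrt{XY}\,\min\{x,1/x\},
\qquad x\coloneqq\sqrt{\frac{qX}{pY}} .
\]
For fixed $p$, the values of $x$ form a geometric progression with ratio $\sqrt2$. Hence the sum of $\min\{x,1/x\}$ over $q$ is at most $2/(1-2^{-1/2})<7$. There are $\log_2M\le2\ell$ values of $p$.
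\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

In this section we assume Proposition~\ref{prop:width}. Let $\bar\theta^*$ be the constant matrix whose entries equal the mean of $\theta^*$, and set
\[
\theta\coloneqq\bar\theta^*+\frac V{V^*}(\theta^*-\bar\theta^*),\qquad f\coloneqq\hat\theta_{\bV}-\theta .
\]
The matrix $\theta$ is constant on each rectangle of $\cR$, and $\TV(\theta)=V\ge\TV(\hat\theta_{\bV})$. So $f$ is a descent direction at $\theta$. Lemma~\ref{lem:sobolev} in the appendix gives $\|\theta^*-\bar\theta^*\|\le V^*$, whence $\|\theta-\theta^*\|\le|V-V^*|$.

As $\hat\theta_{\bV}$ is the projection of $y$ onto a closed convex set containing $\theta$, we have $\langle y-\hat\theta_{\bV},f\rangle\ge0$. Equivalently, $\langle\theta-\theta^*,f\rangle\le\sigma\langle Z,f\rangle-\|f\|^2$. Therefore
\begin{align*}
\|\hat\theta_{\bV}-\theta^*\|^2
&=\|\theta-\theta^*\|^2+2\langle\theta-\theta^*,f\rangle+\|f\|^2\\
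&\le(V-V^*)^2+2\sigma W(\theta)\|f\|-\|f\|^2
\le(V-V^*)^2+\sigma^2W(\theta)^2 .
\end{align*}
Taking expectations and dividing by $N$ proves \eqref{eq:general}.

For \eqref{eq:aspect}, use $(a+b)^2\le2ab\,(a/b+b/a)$ and $\sum_Ra_Rb_R=N$. The Cauchy--Schwarz inequality gives $S\le\sqrt{2AN}$. Since $A\le2ck$, it follows that $\sqrt{AS}/N\le2(ck/N)^{3/4}$. \qed

\section{Proof of Proposition~\ref{prop:width}}\label{sec:width}

\subsection{Informal Roadmap}

Think of a few large squares and a descent direction $f$ of norm one. The total variation of $f$ can be of order $\sqrt n$, but only because of what happens near the ends of the rows and columns of the squares. Cut each square along its diagonals, as in Figure~\ref{fig:cut}. The left and right triangles mostly avoid the ends of the columns, and we will see that the vertical variation of $f$ there is only $O(\sqrt{\log n})$. The same holds for the horizontal variation in the top and bottom triangles. Lemma~\ref{lem:haar} sees only the geometric mean of the two variations, which is $n^{1/4}$ up to logarithms for both parts.

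\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[black!15] (0,0)--(2.5,1.5)--(0,3)--cycle;
\fill[black!15] (5,0)--(2.5,1.5)--(5,3)--cycle;
\draw (0,0) rectangle (5,3);
\draw (0,0)--(5,3) (0,3)--(5,0);
\node at (0.8,1.5) {$f'$}; \node at (4.2,1.5) {$f'$};
\node at (2.5,2.45) {$f''$}; \node at (2.5,0.55) {$f''$};
\end{tikzpicture}
\caption{\textit{Each column meets the shaded region in a central interval, and each row meets the unshaded region in a central interval.}}
\label{fig:cut}
\end{figure}

\subsection{A one dimensional inequality}

Define the \emph{depth} of $i\in[m]$ by $d_m(i)\coloneqq\min\{i,m+1-i\}$.

\begin{lemma}\label{lem:1d}
Let $g\in\R^m$ and $0<t\le m$. Let $J\subset[m]$ be an interval, possibly empty, all of whose points have depth at least $t$. Then
\[
\TV^0(g\,\I_J)\le\TV(g)-|g_1|-|g_m|+\frac{4\|g\|}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
There are $u\le v$ in $[m]$ with $J\subset[u,v]$ and $|g_u|,|g_v|\le\|g\|/\sqrt t$. Indeed, if $J$ is nonempty, then $[1,\min J]$ and $[\max J,m]$ each contain at least $t$ indices, and we minimize $|g|$ over each of them. If $J$ is empty, we let $u=v$ minimize $|g|$ over $[m]$. With $T\coloneqq\sum_{u\le i<v}|g_{i+1}-g_i|$, the triangle inequality gives
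\[
\TV^0(g\,\I_J)\le|g_u|+|g_v|+T,
\qquad
|g_1|+|g_m|\le|g_u|+|g_v|+\TV(g)-T .
\]
Add these two inequalities.
\end{proof}

\subsection{Cutting along the diagonals}

\begin{lemma}\label{lem:cut}
Let $\theta$ be constant on each rectangle of $\cR$. Every descent direction $f$ at $\theta$ can be written as $f=f'+f''$ with
\begin{align}
\TVc(f')+\TVr(f'')&\le8\sqrt{A\ell}\;\|f\|,\label{eq:small}\\
\TVr(f')+\TVc(f'')&\le14\sqrt{S\ell}\;\|f\|.\label{eq:large}
\end{align}
\end{lemma}

\begin{proof}
By a \emph{segment} we mean a row or a column of a rectangle of $\cR$. There are $S$ segments, and each point of $L_n$ lies on one horizontal and one vertical segment. Let $f_s$ be the vector of values of $f$ along the segment $s$, so that $\sum_s\|f_s\|^2=2\|f\|^2$. Since $\TV^0$ is a norm, $\TVr$ of any matrix is at most the sum of $\TV^0$ over its restrictions to the horizontal segments. The same holds for $\TVc$ and the vertical segments.

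Consider the contribution of an edge $\{u,v\}$ to $\TV(\theta+f)-\TV(\theta)$. If the edge lies within a segment, then $\theta_u=\theta_v$ and the contribution is $|f_u-f_v|$. Otherwise the edge joins the last point of one segment to the first point of the next segment on the same line, and the contribution is at least $-|f_u|-|f_v|$. Each end of a segment is used by at most one such edge. Consequently
\[
\sum_s\big(\TV(f_s)-|f_s(\text{first})|-|f_s(\text{last})|\big)\le\TV(\theta+f)-\TV(\theta)\le0 .
\]
Now choose on every segment $s$ an interval $J_s$ and a number $t_s$ as in Lemma~\ref{lem:1d}. Summing that lemma over $s$, and using the last display and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:key}
\sum_s\TV^0(f_s\,\I_{J_s})\le4\sum_s\frac{\|f_s\|}{\sqrt{t_s}}\le4\|f\|\Big(2\sum_s\frac1{t_s}\Big)^{1/2}.
\end{equation}
We apply \eqref{eq:key} twice.

\smallskip
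\noindent\emph{Proof of \eqref{eq:small}.} Identify a rectangle of $\cR$ with $[a]\times[b]$, and on it define
\[
f'[i,j]\coloneqq
\begin{cases}
f[i,j]&\text{if }d_a(i)/a\ge d_b(j)/b,\\
0&\text{otherwise,}
\end{cases}
\qquad f''\coloneqq f-f'.
\]
On column $j$ of the rectangle, $f'$ is the restriction of $f$ to the interval $J_s=\{i:d_a(i)\ge t_s\}$, where $t_s=a\,d_b(j)/b\le a$. On row $i$, $f''$ is the restriction of $f$ to the interval $J_s=\{j:d_b(j)>t_s\}$, where $t_s=b\,d_a(i)/a\le b$. With these choices, the left side of \eqref{eq:key} is at least $\TVc(f')+\TVr(f'')$. The rectangle contributes
\[
\frac ba\sum_{j=1}^b\frac1{d_b(j)}+\frac ab\sum_{i=1}^a\frac1{d_a(i)}\le2\ell\Big(\frac ba+\frac ab\Big)
\]
to $\sum_s1/t_s$. Hence $\sum_s1/t_s\le2A\ell$, and \eqref{eq:small} follows.

\smallskip
\noindent\emph{Proof of \eqref{eq:large}.} Taking each $J_s$ to be the whole segment and $t_s=1$ in \eqref{eq:key} gives
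\[
\TVr(f)+\TVc(f)\le6\sqrt S\,\|f\| .
\]
Moreover $\TVr(f')\le\TVr(f)+\TVr(f'')$ and $\TVc(f'')\le\TVc(f)+\TVc(f')$. Together with \eqref{eq:small} and $A\le S$, this proves \eqref{eq:large}.
\end{proof}

\subsection{Concluding the proof}

Let $f$ be a descent direction at $\theta$. Split it by Lemma~\ref{lem:cut} and apply Lemma~\ref{lem:haar} to both parts:
\[
\|\cH f\|_1\le\|\cH f'\|_1+\|\cH f''\|_1\le C\ell^{3/2}(AS)^{1/4}\,\|f\| .
\]
Let $\xi$ be the largest absolute value of an entry of $\cH Z$. Then $|\langle Z,f\rangle|=|\langle\cH Z,\cH f\rangle|\le\xi\,\|\cH f\|_1$, so
\[
W(\theta)^2\le C\,\xi^2\ell^3\sqrt{AS}.
\]
Each of the $M^2$ entries $z$ of $\cH Z$ is a centered Gaussian variable with variance at most one, and so $\E e^{z^2/4}\le\sqrt2$. By Jensen's inequality,
\[
\E\xi^2\le4\log\E e^{\xi^2/4}\le4\log(\sqrt2M^2)\le8\ell .
\]
This proves Proposition~\ref{prop:width}. \qed

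\section{Appendix}\label{sec:appendix}

\begin{lemma}[Discrete Sobolev inequality]\label{lem:sobolev}
If $\theta\in\R^{n\times n}$ has mean $\mu$, then $\sum_{i,j}(\theta[i,j]-\mu)^2\le\TV(\theta)^2$.
\end{lemma}

\begin{proof}
Let $\rho_i$ and $\gamma_j$ be the values of $\TV$ on row $i$ and column $j$ of $\theta$. Moving along row $i$ and then along column $j'$ shows that $|\theta[i,j]-\theta[i',j']|\le\rho_i+\gamma_{j'}$. Average over $(i',j')$, and then repeat the argument with rows and columns exchanged:
\[
|\theta[i,j]-\mu|\le\alpha_i\coloneqq\rho_i+\frac1n\sum_{j'}\gamma_{j'},
\qquad
|\theta[i,j]-\mu|\le\beta_j\coloneqq\gamma_j+\frac1n\sum_{i'}\rho_{i'} .
\]
Multiply the two bounds and sum over $(i,j)$. The claim follows because $\sum_i\alpha_i=\sum_j\beta_j=\TV(\theta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bellec(2018)]{Bellec}
Bellec, P.~C. (2018). Sharp oracle inequalities for least squares estimators in shape restricted regression. \emph{Ann. Statist.} 46, 745--780.

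\bibitem[Chatterjee and Goswami(2021)]{CG}
Chatterjee, S. and S.~Goswami (2021). New risk bounds for 2D total variation denoising. \emph{IEEE Trans. Inform. Theory} 67, 4060--4091. Numbering follows arXiv:1902.01215.

\bibitem[Cohen et~al.(1999)]{CDPX}
Cohen, A., R.~DeVore, P.~Petrushev, and H.~Xu (1999). Nonlinear approximation and the space $BV(\R^2)$. \emph{Amer. J. Math.} 121, 587--628.

\bibitem[Ding and Wirth(2023)]{DW}
Ding, J. and M.~Wirth (2023). Correlation length of the two-dimensional random field Ising model via greedy lattice animal. \emph{Duke Math. J.} 172, 1781--1811.

\bibitem[Gagliardo(1958)]{Gagliardo}
Gagliardo, E. (1958). Propriet\`a di alcune classi di funzioni in pi\`u variabili. \emph{Ricerche Mat.} 7, 102--137.

\bibitem[Guntuboyina et~al.(2020)]{GLCS}
Guntuboyina, A., D.~Lieu, S.~Chatterjee, and B.~Sen (2020). Adaptive risk bounds in univariate total variation denoising and trend filtering. \emph{Ann. Statist.} 48, 205--229.

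\bibitem[H\"utter and Rigollet(2016)]{HR}
H\"utter, J.-C. and P.~Rigollet (2016). Optimal rates for total variation denoising. In \emph{29th Conference on Learning Theory}, PMLR 49, 1115--1146.

\bibitem[Needell and Ward(2013)]{NW}
Needell, D. and R.~Ward (2013). Stable image reconstruction using total variation minimization. \emph{SIAM J. Imaging Sci.} 6, 1035--1058.

\bibitem[Neumann and von Sachs(1997)]{NvS}
Neumann, M.~H. and R.~von Sachs (1997). Wavelet thresholding in anisotropic function classes and application to adaptive estimation of evolutionary spectra. \emph{Ann. Statist.} 25, 38--76.

\bibitem[Oymak and Hassibi(2016)]{OH}
Oymak, S. and B.~Hassibi (2016). Sharp MSE bounds for proximal denoising. \emph{Found. Comput. Math.} 16, 965--1029.

\bibitem[Rudin et~al.(1992)]{ROF}
Rudin, L.~I., S.~Osher, and E.~Fatemi (1992). Nonlinear total variation based noise removal algorithms. \emph{Physica D} 60, 259--268.

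\bibitem[Zhang(2026)]{Zhang}
Zhang, T. (2026). Elementwise error, risk, and level-set geometry for two-dimensional total variation denoising. arXiv:2611.40270.

\end{thebibliography}

\end{document}
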